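\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Cross-dimensional relaxation in Bose-Fermi mixtures without a moment closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from both sides the number of collisions needed for
cross-dimensional rethermalization of a harmonically trapped Bose-Fermi
mixture. We use the linearized Boltzmann equation in the collisionless
regime and assume no form for the distribution functions. For all masses,
atom numbers and cross sections, the exact response matrix lies between
that of a two-mode Enskog model and that of the same model slowed by a
factor $K$. We prove this with $K=6/5$ for a triaxial trap and $K=8/5$ for
a cylindrical trap, although the collision operator has no spectral gap.
Explicit intervals are given for alkali mixtures.
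\end{abstract}

\maketitle

\section{Introduction}

Rethermalization is one of the simplest probes of the $s$-wave scattering
length of an ultracold gas. Following Monroe \emph{et al.}~\cite{Mon93},
one gives the trap axes unequal energies and records how quickly collisions
remove the difference. For one species the relaxation rate is written as
the mean collision rate divided by a number $\alpha$, for which
calculations and simulations give $2.5$ to $2.7$ \cite{Mon93,Wu96,Kav00}.
Goldwin \emph{et al.}~\cite{Gol04} carried the method over to a mixture of
bosons and spin-polarized fermions. The fermions collide only with bosons,
and their energy anisotropy decays at the rate
\begin{equation}
\Gamma_F=\Gamma/\beta,\qquad \Gamma=\av{n_B}\,\sigma_{BF}\,\av{v_{BF}} .
\end{equation}
Here $\av{n_B}$ is the boson density averaged over the fermion cloud,
$\sigma_{BF}$ is the cross section, and $\av{v_{BF}}$ is the mean relative
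speed. Any error in $\beta$ passes directly to the measured cross section.

The dependence of $\beta$ on $\eta=m_F/(m_F+m_B)$ was studied in
Ref.~\cite{Gol05}, by simulation and through a pair of equations for the
anisotropies of the two species. The limits of weak and strong boson-boson
scattering gave an upper and a lower value, the lower being
$\beta_l=3/[2(1-\eta^2)]$. These values bracket the model. They do not
constrain the Boltzmann equation, because the model takes the
distributions to remain Gaussian. Later analytic treatments of mixtures
\cite{And06} and dipolar gases \cite{Wan21,Pat22} close the moment
equations in a similar way. For one species, Kavoulakis, Pethick and Smith
\cite{Kav00} went further with variational trial functions, which lowered
the rate by about $7\%$. Trial functions, however, bound the relaxation
time only from below. Bounds of the opposite sign are known for transport
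coefficients of uniform systems \cite{Jen69}, but we know of no explicit
one for the relaxation time of a trapped gas, even with a single species.
The difficulty is that atoms on large orbits hardly collide.

In this work we supply the missing bound. We show that (i) the exact
response of the mixture lies between those of two explicit two-mode models
whose rates differ by a factor $K$, independent of masses, atom numbers
and cross sections; (ii) when only one species is out of equilibrium, the
same interval contains $\beta$ whether it is defined by the initial slope,
the $1/e$ time, a least-squares fit or the area under the curve; and (iii)
one coefficient in the equations of Ref.~\cite{Gol05} must be changed, and
in a triaxial trap $\beta_l$ is not a lower bound for light fermions.

Section~\ref{sec:eq} sets up the kinetic equation, and Sec.~\ref{sec:mass}
derives the bounds. In Sec.~\ref{sec:disc} we apply them to alkali
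mixtures, and in Sec.~\ref{sec:concl} we conclude. The constants are
calculated in the appendices.

\section{Collisionless Boltzmann Equation\label{sec:eq}}

We assume Boltzmann statistics, energy-independent $s$-wave scattering, a
small perturbation, and the same harmonic potential for both species.
Positions $\xi$ and velocities $c$ are scaled so that all their components
are independent standard normal variables in equilibrium. Brackets denote
equilibrium averages, with a subscript when only $\xi$ or $c$ is averaged.
Let
\[
p=1-\eta,\qquad q=\eta,\qquad \nu=N_B/N_F,\qquad \tau=\Gamma t,\qquad
\gamma=\sqrt{2\eta}\,\sigma_{BB}/\sigma_{BF}.
\]
Thus $\gamma\Gamma$ is the boson-boson collision rate per boson.

Write the distributions as $f^0_F(1+\varphi_F)$ and $f^0_B(1+\varphi_B)$.
In the collisionless regime $\varphi=(\varphi_F,\varphi_B)$ depends only
on the constants of the single-particle motion \cite{Kav00}. We treat two
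cases. In a \emph{triaxial} trap the three frequencies are rationally
independent, and the constants of motion are the functions of
$E_i=(\xi_i^2+c_i^2)/2$. In a \emph{cylindrical} trap, as in
Ref.~\cite{Gol05}, $\omega_x=\omega_y$ and $\omega_z/\omega_x$ is
irrational.

The scaled center-of-mass and relative velocities $V$ and $v$ of a pair
are defined by $c_F=\sqrt q\,V+\sqrt p\,v$ and $c_B=\sqrt p\,V-\sqrt q\,v$.
A collision randomizes the direction of $v$ at a rate proportional to
$\tilde v=|v|\sqrt{\pi/8}$, whose mean is one. With $\Pi$ the average over
that direction, define at each position
\begin{equation}
D_\eta[\varphi_F,\varphi_B]=D[\Phi]=\av{\tilde v\,[(1-\Pi)\Phi]^2}_c,\qquad
\Phi=\varphi_F(c_F)+\varphi_B(c_B).
\end{equation}
The linearized equation is $\partial_\tau\varphi=-L\varphi$. Here $L$ is
the operator on constants of motion that is self-adjoint for the norm
$\|\varphi\|^2=\av{\varphi_F^2}+\nu\av{\varphi_B^2}$ and has the quadratic
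form
\begin{equation}
\mathcal E[\varphi]=\av{w\,D_\eta[\varphi_F,\varphi_B]}_\xi
+\frac{\nu\gamma}{2}\av{w\,D_{1/2}[\varphi_B,\varphi_B]}_\xi .
\label{eq:form}
\end{equation}
The weight $w=2^{3/2}e^{-\xi^2/2}$ is the local density divided by its
mean.

The time average of $|c_i|e^{-\xi_i^2/2}$ is at most $\sqrt{2/\pi}$ on any
orbit. Hence $\av{w(1+|c|)\varphi_{F,B}^2}$ and $\mathcal E[\varphi]$ are
bounded by multiples of $\|\varphi\|^2$. The time average of $w(1+|c|)$
tends to zero on suitable large orbits, so $L$ has no spectral gap. A
similar degeneracy leads to algebraic decay estimates in other confining
potentials \cite{He26}.

We follow the anisotropy $\psi=\sum_iy_iE_i$, where $\sum y_i=0$ and
$\sum y_i^2=1$. In the cylindrical trap we take $y=(1,1,-2)/\sqrt6$. Then
\[
\psi=\frac{Y(\xi)+Y(c)}{\sqrt2},\qquad
Y(c)=\frac1{\sqrt2}\sum_iy_ic_i^2,\qquad \av{\psi^2}=\av{Y^2}=1 .
\]
The measured quantities are
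$\chi=(\chi_F,\chi_B)=(\av{\psi\varphi_F},\av{\psi\varphi_B})$. Changing
the trap strength produces an initial state $\varphi=x\psi$ with
$x\in\mathbb R^2$. Compressing both clouds equally, as in
Ref.~\cite{Gol05}, gives $x=(1,1)$ after normalization.

\section{Mass Dependence --- Two-Sided Bounds\label{sec:mass}}

We first evaluate Eq.~(\ref{eq:form}) on $\varphi=x\psi$. Put
$X=px_F+qx_B$ and $Z=\sqrt{pq}\,(x_F-x_B)$. Apart from terms removed by
$1-\Pi$, we have $\sqrt2\,\Phi=XY(v)+Z\sqrt2\sum_iy_iV_iv_i$. The averages
$\av{\tilde vY(v)^2}=8/5$ and $\av{\tilde vv_i^2}=4/3$ give
\begin{equation}
\mathcal E[x\psi]=\tfrac45X^2+\tfrac43Z^2+\tfrac25\nu\gamma\,x_B^2=x^TAx,
\qquad A=\begin{pmatrix}a&-b\\-b&d\end{pmatrix},
\label{eq:A}
\end{equation}
where
\[
a=\tfrac45p^2+\tfrac43pq,\qquad b=\tfrac8{15}pq,\qquad
d=\tfrac45q^2+\tfrac43pq+\tfrac25\nu\gamma .
\]
These are the classical first-order bracket integrals \cite{CC70}. With
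$N={\rm diag}(1,\nu)$, the two-mode model is $N\dot\chi=-A\chi$, and it is
exact at $\tau=0$. For $x=(1,1)$ the initial slope therefore corresponds
to $\beta=5/[4(1-\eta)]$, whatever the values of $\gamma$ and $\nu$.

The equations of Ref.~\cite{Gol05} follow from Eq.~(\ref{eq:A}) with
$\nu=1$ if $\frac45X^2$ is replaced by $\frac23X^2$. To see the source of
the difference, let $v$ be Gaussian with variances $\Theta+\delta_i$ and
$\sum\delta_i=0$. Expanding the angular average gives
\begin{equation}
\overline{\tilde v\,v_i^2}=\tfrac43\Theta^{3/2}+\tfrac85\Theta^{1/2}\delta_i+O(\delta^2).
\label{eq:avg}
\end{equation}
Reference~\cite{Gol05} used the factor $4/3$ in both terms, so the
discrepancy remains as the anisotropy goes to zero.

We now bound $\mathcal E[\varphi]$ from below for \emph{arbitrary}
$\varphi$. The idea is to rewrite $\chi$ as an average concentrated near
the trap center, where collisions take place. For $0<s<1$ let
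\[
w_s=(1-s)^{-3/2}\exp\!\Big[-\frac{s\,\xi^2}{2(1-s)}\Big],\qquad
\av{w_s^2/w}=[4s(1-s)]^{-3/2}.
\]
We seek a function $u$ such that
\begin{equation}
\av{\psi\phi}=\sqrt2\,\av{w_s\,u\,\phi}
\quad\text{for every constant of motion }\phi .
\label{eq:key}
\end{equation}

Consider the triaxial trap. Let $\widehat F(t)$ be the mean of
$F(\xi,c)$ in the Gaussian state where $\xi_i$ and $c_i$ have variance
$1+t_i$. The ratio of this state to equilibrium generates the products of
Laguerre polynomials in the $E_i$, which are complete. So
Eq.~(\ref{eq:key}) holds if $\psi$ and $\sqrt2\,w_su$ have the same
transform near $t=0$. Now $\widehat\psi=\sqrt2\,\widehat Y=\sum y_it_i$ and
$\widehat w_s=\prod(1+st_i)^{-1/2}$. We may therefore take $u$ to be the
function of velocity alone with
\begin{equation}
\widehat u(t)=\widehat Y(t)\prod_i(1+st_i)^{1/2}.
\label{eq:u}
\end{equation}
Explicitly, each $t_i^n$ in this series stands for the Hermite polynomial
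${\rm He}_{2n}(c_i)/(2n-1)!!$, whose squared norm is
\begin{equation}
\kappa_n=\frac{n!}{(1/2)_n}=1,\ 2,\ \tfrac83,\ \tfrac{16}5,\ \tfrac{128}{35},\dots
\qquad(n=0,1,2,\dots).
\end{equation}
The series for $u$ converges geometrically in mean square. For the
cylindrical trap a function $u(\xi,c)$ satisfying Eq.~(\ref{eq:key}) is
constructed in Appendix~\ref{app:cyl}.

Next we compare $u$ with the local collision form. Split $D=D^++D^-$ into
the contributions of the parts of $\Phi$ even and odd in $v$.
Appendix~\ref{app:norm} defines two quadratic norms of $u$, both
independent of the masses, for which
\begin{equation}
\tfrac85\av{u\,(p\varphi_F+q\varphi_B)}_c^2\le\|u\|_X^2\,D^+,\qquad
\tfrac83\,pq\,\av{u\,(\varphi_F-\varphi_B)}_c^2\le\|u\|_Z^2\,D^- .
\label{eq:local}
\end{equation}
Let $K_{X,Z}=\av{(w_s^2/w)\|u\|^2_{X,Z}}_\xi$. Equations (\ref{eq:key})
and (\ref{eq:local}), with the Cauchy-Schwarz inequality in $\xi$, give
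\[
\tfrac45(p\chi_F+q\chi_B)^2\le K_X\av{wD^+}_\xi,\qquad
\tfrac43\,pq\,(\chi_F-\chi_B)^2\le K_Z\av{wD^-}_\xi .
\]
For two bosons the first inequality reads
$\frac45\chi_B^2\le K_X\av{wD_{1/2}[\varphi_B,\varphi_B]}_\xi$.
Appendices \ref{app:tri} and \ref{app:cyl} show that $K_X\le1.177$ and
$K_Z\le1.198$ in the triaxial trap, and that both are below $1.59$ in the
cylindrical trap. Adding the three inequalities, we obtain
\begin{equation}
\mathcal E[\varphi]\ge\frac1K\,\chi^TA\chi,\qquad
K=\begin{cases}6/5&\text{(triaxial)},\\ 8/5&\text{(cylindrical)}.\end{cases}
\label{eq:coer}
\end{equation}

Define the exact response matrix $R(r)$ by
$\int_0^\infty e^{-r\tau}\chi(\tau)\,d\tau=R(r)Nx$. It is symmetric, and
since $L$ is self-adjoint and nonnegative,
\[
n^TR(r)\,n=\sup_\varphi\big(2\,n\cdot\chi-r\|\varphi\|^2-\mathcal E[\varphi]\big)
\qquad(n\in\mathbb R^2,\ r>0).
\]
Restricting $\varphi$ to the form $x\psi$ gives a lower bound. Using
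Eq.~(\ref{eq:coer}) and $\|\varphi\|^2\ge\chi^TN\chi$ gives an upper bound.
As quadratic forms,
\begin{equation}
\boxed{\;(rN+A)^{-1}\le R(r)\le(rN+A/K)^{-1}\;}
\label{eq:main}
\end{equation}
Monotone convergence extends this to $r=0$. Equation (\ref{eq:main}) is
our main result. It holds for all $r\ge0$, $0<\eta<1$, $\nu>0$ and
$\gamma\ge0$.

For $x=(1,1)$ define $\beta=\int_0^\infty\chi_F\,d\tau$, which agrees with
the usual definition when the decay is exponential. The integral converges
absolutely, because $\chi_F$ is a difference of two positive
autocorrelation functions of finite area. By Eq.~(\ref{eq:main}),
$R(0)-\frac12(K+1)A^{-1}$ lies between $\pm\frac12(K-1)A^{-1}$. Taking its
matrix element between $(1,0)$ and $(1,\nu)$ yields
\begin{equation}
\Big|\beta-\frac{K+1}2\beta_0\Big|\le\frac{K-1}2
\sqrt{\beta_0^2+\frac{\nu^2}{ad-b^2}},\qquad
\beta_0=\frac{d+\nu b}{ad-b^2}.
\label{eq:beta}
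\end{equation}

More can be said when the bosons act as a bath, $\varphi_B=0$. This is the
limit $\gamma\to\infty$ of Ref.~\cite{Gol05}. Then
$\chi_F=\int e^{-\lambda\tau}dP(\lambda)$ for a probability measure $P$
with $\int\lambda\,dP=a$, and Eq.~(\ref{eq:coer}) gives
$\int\lambda^{-1}dP\le K/a$. Jensen's inequality and
$e^{-\lambda\tau}\le1/(e\lambda\tau)$ imply
$e^{-a\tau}\le\chi_F\le K/(ea\tau)$, which bounds the $1/e$ time. A
least-squares fit of $e^{-r\tau}$ on $0<\tau<\infty$ satisfies
$\int4r^2(r+\lambda)^{-2}dP=1$. This integral is at least $4r^2/(r+a)^2$
by Jensen's inequality. It is at most $rK/a$ because
$(r+\lambda)^2\ge4r\lambda$. Hence $a/K\le r\le a$. The initial slope, the
$1/e$ time, the fit and the area thus all obey
\begin{equation}
\frac{15}{4(1-\eta)(3+2\eta)}\le\beta\le\frac{15\,K}{4(1-\eta)(3+2\eta)} .
\label{eq:bath}
\end{equation}
For a single species only $K_X$ enters. The same argument gives
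$2.5\le\alpha\le2.95$ in a triaxial trap and $2.5\le\alpha\le4$ in a
cylindrical one.

\section{Discussion\label{sec:disc}}

Table~\ref{tab:beta} evaluates Eq.~(\ref{eq:bath}) for alkali mixtures.
In the triaxial column we use a smaller, mass-dependent constant $K(\eta)$
that is valid for a bath [Eq.~(\ref{eq:Keta})]. The intervals have
half-widths of about $6$ to $8\%$, or $3$ to $4\%$ in the scattering
length. In the first three rows the whole triaxial interval lies below
$\beta_l$. There is limited room to improve $K$ in this geometry:
Appendix~\ref{app:tri} shows that Eq.~(\ref{eq:main}) fails for any
$K<283/260\approx1.088$.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|}\hline
mixture & $\eta$ & lower bound & upper, triaxial & upper, cylindrical &
$\beta_l$ of Ref.~\cite{Gol05}\\ \hline\hline
$^6$Li-$^{133}$Cs & 0.043 & 1.26 & 1.44 & 2.04 & 1.50\\ \hline
$^6$Li-$^{87}$Rb & 0.065 & 1.28 & 1.45 & 2.05 & 1.51\\ \hline
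$^6$Li-$^{41}$K & 0.128 & 1.32 & 1.50 & 2.12 & 1.52\\ \hline
$^6$Li-$^{23}$Na & 0.207 & 1.38 & 1.58 & 2.22 & 1.57\\ \hline
$^{40}$K-$^{87}$Rb & 0.315 & 1.50 & 1.73 & 2.42 & 1.67\\ \hline
$^{40}$K-$^{23}$Na & 0.635 & 2.40 & 2.81 & 3.85 & 2.51\\ \hline
$^{40}$K-$^7$Li & 0.851 & 5.35 & 6.32 & 8.57 & 5.44\\ \hline
\end{tabular}
\caption{Bounds on $\beta$ for fermions in a bosonic bath, rounded
outward. Masses are taken proportional to mass numbers.}
\label{tab:beta}
\end{table}

As an example with both species relaxing, take $^{40}$K-$^{87}$Rb with
$\nu=1$ and $\sigma_{BB}/\sigma_{BF}=0.35$, as in Ref.~\cite{Gol05}. Then
$\beta_0=1.953$. Equation (\ref{eq:beta}) gives $1.88\le\beta\le2.42$ for
a triaxial trap and $1.73\le\beta\le3.34$ for a cylindrical one. The value
$2.23\pm0.07$ simulated there, which comes from a fit rather than an area,
lies in both intervals. Our cylindrical interval is wider than the
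estimate $2.1\pm0.4$ of Ref.~\cite{Gol05}. In that geometry the gain is a
proved bound and a corrected initial rate, not a narrower range.

The number ratio also matters. At $\gamma=0$ in a triaxial trap, the lower
bound in Eq.~(\ref{eq:beta}) for $^{40}$K-$^{87}$Rb exceeds $5$ at
$\nu=10$ and grows linearly with $\nu$. The bosons then stay anisotropic
for a long time and keep driving the fermions. Thus the area has no upper
limit that depends on the masses alone.

Our bounds concern linear response. At finite anisotropy we can give the
initial rate exactly, since the initial state is Gaussian; for one species
this calculation goes back to Ref.~\cite{New95}. Let both species have
scaled temperatures $T_i=(1+\varepsilon,1+\varepsilon,1-2\varepsilon)$.
Then $V$ and $v$ are independent, and the nonlinear Enskog equation gives
\[
-\frac{\dot\chi_F}{\chi_F}\bigg|_{0}
=\frac{2p\,\big\langle(T_xe_x^2-T_ze_z^2)(\sum_iT_ie_i^2)^{1/2}\big\rangle_e}
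{(T_x-T_z)\sqrt{T_xT_yT_z}}
=\frac45p\Big[1-\frac\varepsilon7+O(\varepsilon^2)\Big],
\]
where $e$ is a uniformly distributed unit vector. The term linear in
$\varepsilon$ is absent from the rescaling by the collision rate proposed
in Ref.~\cite{Gol05}.

\section{Conclusion\label{sec:concl}}

We have shown that the two-mode description of cross-dimensional
relaxation, with the coefficients of Eq.~(\ref{eq:A}), controls the full
linearized kinetics of a collisionless mixture to within a fixed factor.
The essential step is Eq.~(\ref{eq:key}), which moves the observable to
the trap center and reduces the problem to an inequality for a uniform
gas. Since the masses drop out of that inequality, one calculation covers
every mixture. It remains to sharpen the cylindrical constant and to treat
unequal potentials, gravitational sag, quantum degeneracy and the whole
relaxation curve at finite anisotropy.

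\appendix

\section{Calculation of the Velocity Norms\label{app:norm}}

We identify ${\rm He}_n(c_i)$ with the monomial $z_i^n$. This standard
correspondence \cite{Bar61} has recently been applied to hard spheres in
Ref.~\cite{Kar26}. Subscripts $n$ and $\ell$ denote Hermite degree and
angular momentum, and $J=(n-\ell)/2$. In this appendix $\|\cdot\|$ and
$(\cdot,\cdot)$ refer to the Gaussian velocity average. The operator
$z^2\nabla^2$ has eigenvalue $2J(n+\ell+1)$ and expectation value
$\|\nabla^2\vartheta\|^2$ in the state $\vartheta$. We consider functions
$u$ containing only even $\ell\ge2$.

\emph{Removing the masses.}
For $\vartheta$ of degree $n$, let $\mathcal P_k\vartheta$ be the part of
$\vartheta(z_V+z_v)$ of degree $k$ in $z_v$. Then
$\|\mathcal P_k\vartheta\|^2=\binom nk\|\vartheta\|^2$, and
\begin{equation}
\Phi=\sum_{n,k}\mathcal P_k\vartheta_{nk},\qquad
\vartheta_{nk}=p^{k/2}q^{(n-k)/2}\varphi_{F,n}+(-1)^kq^{k/2}p^{(n-k)/2}\varphi_{B,n}.
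\label{eq:theta}
\end{equation}
For any polynomial $\Phi=\sum\mathcal P_k\vartheta_{nk}$, with arbitrary
$\vartheta_{nk}$ of degree $n$, define
\[
X_u=\sum_{m\ge i\ge1}\binom{m-1}{i-1}(u_{2m},\vartheta_{2m,2i}),\qquad
Z_u=\sum_{m\ge i\ge1}\binom{m-1}{i-1}(u_{2m},\vartheta_{2m,2i-1}).
\]
Let $\|u\|_X^2=\sup\frac85X_u^2/D[\Phi]$ and
$\|u\|_Z^2=\sup\frac83Z_u^2/D[\Phi]$. These are dual norms of $D$, so they
are quadratic in $u$ and rotationally invariant.

For the $\vartheta_{nk}$ of Eq.~(\ref{eq:theta}), the binomial theorem and
$p+q=1$ give $X_u=(u,p\varphi_F+q\varphi_B)$ and
$Z_u=\sqrt{pq}\,(u,\varphi_F-\varphi_B)$. Since $X_u$ involves only even
$k$ and $Z_u$ only odd $k$, Eq.~(\ref{eq:local}) follows for polynomials.
By density it holds whenever $\av{(1+|c|)\varphi_{F,B}^2}_c<\infty$, which
is true for almost every $\xi$ by Sec.~\ref{sec:eq}.

\emph{A diagonal lower bound.}
Expand functions of $v$ with angular momentum $l\ge1$ in solid harmonics
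times the Laguerre polynomials $L_j^{(l+1/2)}(\zeta)$, where
$\zeta=v^2/2$. The matrix of $\zeta^{-1/2}$ has nonnegative entries,
because $L_j^{(l+1/2)}$ is a positive combination of the $L_i^{(l)}$. The
Laguerre coefficients of $\zeta^{-h}$ are
\[
\frac{\Gamma(l+\frac32-h)}{\Gamma(l+\frac32)}\,\frac{(h)_j}{(l+\frac32)_j}.
\]
Apply the Schur test with the positive vector $h=\frac12$, which
$\zeta^{-1/2}$ maps to the vector $h=1$. The ratio of their entries gives
$\zeta^{-1/2}\le{\rm diag}(\sqrt\pi\,\kappa_j/\kappa_l)$. Since
$\tilde v=\sqrt{\pi\zeta}/2$, inversion gives
$\tilde v\ge{\rm diag}(\kappa_l/2\kappa_j)$.

This diagonal operator preserves $n$, $k$ and the total angular momentum.
Each $\ell$ occurs once among polynomials $\vartheta$ of degree $n$, so
\begin{equation}
D[\Phi]\ge\sum_{n,\ell,k}\binom nk\mu_{n\ell k}\|\vartheta_{nk,\ell}\|^2 .
\label{eq:diag}
\end{equation}
Here $\mu_{n\ell k}$ is the mean of $\kappa_l/2\kappa_j$, counted as zero
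when $l=0$, over the components $l+2j=k$ of $\mathcal P_k\vartheta$. Only
$j\le J$ occurs, because $(\nabla^2)^{J+1}\vartheta=0$. We need three
cases.

For $\ell=n$ only $j=0$ occurs, so $\mu_{nnk}=\kappa_k/2$ for $k\ge1$.

For $(n,\ell)=(4,2)$, the identity
$\nabla_v^2\mathcal P_k\vartheta=\mathcal P_{k-2}\nabla^2\vartheta$ shows
that $z_v^2\nabla_v^2$ has mean $7k(k-1)/6$. The weight of $j=1$ is
therefore $\frac7{18},\frac7{10},1$ for $k=2,3,4$. Hence
$\mu_{42k}=1,\frac{22}{27},\frac{83}{100},\frac23$ for $k=1,\dots,4$.

For $n\ge6$ and even $\ell\ge2$, odd $k$ has $\mu\ge1/\kappa_J$, and $k=n$
has $\mu\ge4/(3\kappa_J)$. For even $k$ with $2\le k\le n-2$ we must
discard the weight of $l=0$. Write $\vartheta$ as an integral of
$(e\cdot z)^n$ against a spherical harmonic of the unit vector $e$. We use
$((e\cdot z)^n,(e'\cdot z)^n)=n!\,(e\cdot e')^n$, and the fact that the
isotropic part of $(e\cdot z)^k$ has squared norm $k!/(k+1)$. The weight
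of $l=0$ is then $I_{n-k}/[(k+1)I_n]$, where
\[
I_m=\int_0^1x^mP_\ell(x)\,dx=\frac1{m+1}\prod_{i=0}^{\ell/2-1}\frac{m-2i}{m+2i+3}.
\]
The product is nondecreasing in even $m$. So the weight is at most
$(n+1)/[(k+1)(n-k+1)]\le7/15$, and $\mu\ge\frac8{15}\cdot4/(3\kappa_J)$.

The Cauchy-Schwarz inequality now gives
\begin{equation}
\|u\|^2_{X,Z}\le\sum_{n,\ell}W^{X,Z}_{n\ell}\|u_{n\ell}\|^2,\qquad
W^X_{n\ell}=\frac85\sum_{i=1}^m\frac{\binom{m-1}{i-1}^2}{\binom n{2i}\mu_{n\ell,2i}},\qquad
W^Z_{n\ell}=\frac83\sum_{i=1}^m\frac{\binom{m-1}{i-1}^2}{\binom n{2i-1}\mu_{n\ell,2i-1}},
\label{eq:W}
\end{equation}
with $n=2m$. Direct evaluation gives $W^X_{44}=43/40$ and
$W^Z_{44}=13/12$. For $n=6,8$ it gives $W^X_{nn}\le1.04$ and
$W^Z_{nn}\le1$. For any $n\ge6$ we use
$\binom{m-1}{i-1}^2\le\binom{n-2}{2i-2}$ and sum over $i$:
\begin{equation}
W^X_{n\ell}\le\kappa_J\Big[\frac65+\frac{3(m-1)(4m-5)}{8(2m-1)}\Big]\le\frac38n\kappa_J,\qquad
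W^Z_{n\ell}\le\kappa_J\frac{4(2m^2+1)}{9(2m-1)}\le\frac27n\kappa_J .
\label{eq:Wcrude}
\end{equation}

\emph{Treating the leading term exactly.}
Let $e_J=Y(z)\,(z^2)^J/[2^J(7/2)_J]$, with squared norm
$\rho_J=J!/(7/2)_J$. At $t_i=t+\sqrt2\,\delta y_i$ its transform is
$t^J\delta+O(\delta^2)$. Let $\Phi_X=\mathcal P_2Y$ and
$\Phi_Z=\mathcal P_1Y$, so that $D[\Phi_X]=8/5$ and $D[\Phi_Z]=8/3$.

The function $\tilde v\,\Phi_X$ has degree zero in $V$, and
$\tilde v\,\Phi_Z$ has degree one. Both transform like $Y$ under
rotations. The bilinear form of $D$ therefore satisfies
\[
D(\Phi_X,\Phi)=\tfrac85\sum_Jf_J\,(e_J,\vartheta_{2J+2,2J+2}),\qquad
D(\Phi_Z,\Phi)=\tfrac83\sum_Jf'_J\,(e_J,\vartheta_{2J+2,2J+1}),
\]
for some constants $f_J$ and $f'_J$. To find them, set $\varphi_B=0$. Let
$\varphi_F$ be the $\delta$ derivative at zero of the Gaussian with
variances $1+t_i$, divided by the equilibrium one. In this state $v_i$ has
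variance $1+pt_i$, and the conditional mean of $V_i$ is
$\sqrt{pq}\,t_iv_i/(1+pt_i)$. With $\Theta=1+pt$, Eq.~(\ref{eq:avg}) shows
that the left-hand sides equal $\frac85p\,\Theta^{1/2}$ and
$\frac83\sqrt{pq}\,(\frac65\Theta^{1/2}-\frac15\Theta^{-1/2})$. Hence
\[
f_J=\binom{1/2}{J},\qquad f'_J=\Big(1+\frac{2J}5\Big)f_J .
\]

Suppose that the $\ell=2$ part of $u$ is $\sum g_Je_J$ with $g_0=1$. Write
$\Phi=x\Phi_X+\Psi$ with $D(\Phi_X,\Psi)=0$. Then
$D[\Phi]=\frac85x^2+D[\Psi]$ and $X_u(\Phi)=x+X'(\Psi)$, where
$X'=X_u-\frac58D(\Phi_X,\cdot)$ has no term of degree two. We bound $X'$
by Eq.~(\ref{eq:diag}) and apply the Cauchy-Schwarz inequality once more.
Treating $Z_u$ in the same way, and using $\mu_{423}\ge\frac12$, we find
\begin{align}
\|u\|_X^2&\le1+\tfrac{16}{35}\big[\tfrac9{44}g_1^2+\tfrac32(g_1-\tfrac12)^2\big]
+\tfrac65\sum_{J\ge2}\kappa_J\rho_J(g_J-f_J)^2
+{\sum}'W^X_{n\ell}\|u_{n\ell}\|^2,\nonumber\\
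\|u\|_Z^2&\le1+\tfrac{16}{21}\big[\tfrac14g_1^2+\tfrac12(g_1-\tfrac7{10})^2\big]
+\tfrac43\sum_{J\ge2}\frac{\kappa_J\rho_J}{J+1}(g_J-f'_J)^2
+{\sum}'W^Z_{n\ell}\|u_{n\ell}\|^2 .
\label{eq:norms}
\end{align}
The primed sums omit $(n,\ell)=(2,2)$ and $(4,2)$. For $\ell=2$ and
$J\ge2$, the sums over $J$ bound the terms with $i=m$, and the primed sums
cover those with $i<m$. By rotational invariance, $Y$ may be any
normalized traceless quadratic. Complex functions are handled by adding
the bounds for their real and imaginary parts.

\section{Calculation of $K$ for the Triaxial Trap\label{app:tri}}

The function (\ref{eq:u}) is even in each $c_i$, and $\widehat u$ vanishes
at isotropic $t$. So $u$ contains only even $\ell\ge2$. Its first
derivatives at isotropic $t$ give $\sum g_Jt^J=(1+st)^{3/2}$. By
permutation symmetry the norms below are independent of $y$, and we take
$y\propto(1,-1,0)$.

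Let $F=(1+st)^{1/2}$, and give $t^n$ the squared norm $\kappa_n$. With
$P_0=\|F\|^2$, $P_1=(F,tF)$ and $P_2=\|tF\|^2$,
\[
\|u\|^2=\tfrac12P_0(P_0P_2-P_1^2)
=1+\tfrac56s^2+\tfrac{73}{120}s^4+\tfrac{1429}{5040}s^6+\cdots,
\]
where the term in $s^{n-2}$ is $\|u_n\|^2$. At $s=1$, Gauss's
hypergeometric sum gives $(P_0,P_1,P_2)=(\pi/2,\pi/4,7\pi/8)$. The
coefficients therefore add up to $3\pi^3/32$, and those not displayed add
up to less than $0.182$.

The Laplacian acts on $\widehat u$ as $2\sum_i\partial/\partial t_i$,
which gives $\nabla^2u_6=su_4$ and $\nabla^2u_8=-su_6$. Combining this
with $\|u_{2J+2,2}\|^2=\rho_Jg_J^2$, we obtain
\[
\|u_{44}\|^2=\tfrac4{21}s^2,\quad
\|u_{62}\|^2=\tfrac1{56}s^4,\quad
\|u_{64}\|^2=\tfrac2{231}s^4,\quad
\|u_{66}\|^2=\tfrac{32}{55}s^4,\quad
\sum_{\ell<8}\|u_{8\ell}\|^2\le\tfrac{73}{3600}s^6 .
\]

Let $s\le0.44$. For $n\ge10$ the product $n\kappa_{n/2-1}s^{n-2}$ is
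largest at $n=10$. The terms of the primed sums other than $(4,4)$ and
$(6,6)$ then total at most
\[
0.1462s^4+0.490s^6+2.50s^8\quad(X),\qquad
0.1114s^4+0.432s^6+1.91s^8\quad(Z).
\]
For $J\ge3$ we have $|g_J|\le s^3|f_J|$ and $|f'_J|\ge\frac{11}5|f_J|$.
With $g_J$ set to zero, those terms of Eq.~(\ref{eq:norms}) sum to
\[
\sum_{J\ge3}\frac{18}{(2J-1)^2(2J+1)(2J+3)(2J+5)}<0.00163,\qquad
\sum_{J\ge3}\frac{4(2J+5)}{5(J+1)(2J-1)^2(2J+1)(2J+3)}<0.00231 .
\]
Restoring $g_J$ multiplies them by at most $1.18$ and $1.08$.

Table~\ref{tab:terms} collects all contributions. At $s=0.44$ we have
$\av{w_s^2/w}<1.0220$, so $K_X\le1.177$ and $K_Z\le1.198$.

\begin{table}[h]
\begin{tabular}{|c||cc|cc|cc|}\hline
 & \multicolumn{2}{c|}{$u$, $s=0.44$} & \multicolumn{2}{c|}{$u$, $s=3/8$} &
 \multicolumn{2}{c|}{$U_1$, $s=3/8$}\\
term & $X$ & $Z$ & $X$ & $Z$ & $X$ & $Z$\\ \hline\hline
$g_1$ bracket & 0.0583 & 0.0836 & 0.0323 & 0.0675 & 0.2135 & 0.1889\\
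$(4,4)$ & 0.0397 & 0.0400 & 0.0288 & 0.0291 & 0.2592 & 0.2612\\
$(6,6)$ & 0.0227 & 0.0219 & 0.0120 & 0.0116 & \multicolumn{2}{c|}{in rest}\\
$J=2$ & 0.0159 & 0.0134 & 0.0129 & 0.0117 & 0.0614 & 0.0360\\
$J\ge3$ & 0.0020 & 0.0025 & 0.0020 & 0.0025 & 0.0020 & 0.0025\\
rest & 0.0126 & 0.0100 & 0.0053 & 0.0042 & 0.2620 & 0.1997\\ \hline
$1+{}$sum & 1.1512 & 1.1714 & 1.0933 & 1.1266 & 1.7981 & 1.6883\\ \hline
\end{tabular}
\caption{Contributions to Eq.~(\ref{eq:norms}), rounded upward. The last
four columns are used in Appendix~\ref{app:cyl}.}
\label{tab:terms}
\end{table}

\emph{Bath.}
When $\varphi_B=0$ we can keep the mass dependence in degree four. Repeat
the argument leading to Eq.~(\ref{eq:norms}) with
$\Phi_0=p\Phi_X+\sqrt{pq}\,\Phi_Z$, for which $D[\Phi_0]=2a$. The
functional $(u,\varphi_F)-D(\Phi_0,\Phi)/2a$ has coefficient $g_1-f$ on
$e_1$, where $f=p(\frac25p^2+\frac{14}{15}pq)/a$. Equation (\ref{eq:diag})
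gives $\|\varphi_{F,4\ell}\|^2$ the weight
$M_\ell=\sum_{k=1}^4\binom4kp^kq^{4-k}\mu_{4\ell k}$. Degrees $n\ge6$
contribute at most the average of their $X$ and $Z$ totals with weights
$4p^2/5a$ and $4pq/3a$. By Table~\ref{tab:terms} this is at most $0.0532$.
With $s=0.44$, Eq.~(\ref{eq:bath}) therefore holds with
\begin{equation}
K(\eta)=1.022\Big[1.0532+2a\Big(\frac{2(0.66-f)^2}{7M_2}+\frac{0.0369}{M_4}\Big)\Big].
\label{eq:Keta}
\end{equation}

\emph{Smallest possible $K$.}
Let $\varphi_B=0$ and $\eta\to1$. On polynomials,
$\mathcal E/a\to\av{w|\nabla_c\varphi_F|^2}$. Between the Gaussian states
$t$ and $t'$ this form equals
\[
\prod_i\Big[\Big(1+\frac{t_i+t_i'}2\Big)(1-t_it_i')\Big]^{-1/2}\,
\sum_i\frac{t_it_i'}{1-t_it_i'} .
\]
Its coefficients on $t_x-t_y$, $t_x^2-t_y^2$ and $(t_x-t_y)t_z$, each
divided by $\sqrt2$, form the matrix
\[
\frac1{16}\begin{pmatrix}16&-4&-4\\-4&27&1\\-4&1&21\end{pmatrix}.
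\]
The first diagonal entry of the inverse is $283/260$. Using the three
corresponding Laguerre polynomials as trial functions for $R(0)$, and
letting $\gamma\to\infty$, shows that $K\ge283/260$.

\section{Calculation of $K$ for the Cylindrical Trap\label{app:cyl}}

Here we choose $u$ to be invariant under joint rotations of $\xi$ and $c$
about the axis. It then suffices to verify Eq.~(\ref{eq:key}) for
functions of $E_z$ and
$E_\pm=\frac12[E_x+E_y\pm(\xi_xc_y-\xi_yc_x)]$. In equilibrium these are
again independent exponential variables. We test against the Gaussian
states in which they have means $1+t_z$ and $1+\bar t\pm\Delta$. The
transverse components then have variance $1+\bar t$, and $\xi_xc_y$ and
$-\xi_yc_x$ have mean $\Delta$.

Multiplying such a state by $w_s$ gives
$(1+s\bar t)^{-1}(1+st_z)^{-1/2}$ times a new Gaussian. In the new state
the transverse velocity variance $1+t_\perp$ and the covariance $C$ of
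$\xi_x$ with $c_y$ are given by
\[
t_\perp=\bar t-\frac{s\Delta^2}{1+s\bar t},\qquad C=\frac{(1-s)\Delta}{1+s\bar t}.
\]
Set $R_\perp=1+st_\perp$, $R_z=1+st_z$ and $\varrho=[sC/(1-s)]^2$, so that
$1+s\bar t=R_\perp/(1-\varrho)$. Equation (\ref{eq:key}) requires the mean
of $u$ in the new state to be
\begin{equation}
\frac{\bar t-t_z}{\sqrt3}\,(1+s\bar t)\,R_z^{1/2}
=\frac1{\sqrt3\,s}\sum_{j\ge0}\varrho^jF_j,\qquad
F_j=(j+1)R_\perp^2R_z^{1/2}-R_\perp R_z^{3/2}.
\label{eq:cyl}
\end{equation}

The term $j=0$ is produced by the axial average $u^{(0)}$ of the function
(\ref{eq:u}). Averaging does not increase $\|u\|_X$ or $\|u\|_Z$.

For $j\ge1$, let $\xi_\pm=(\xi_x\pm i\xi_y)/\sqrt2$ and define $z_\pm$
likewise. By Wick's theorem the mean of $\xi_-^{2j}z_+^{2j+h}z_-^h$ is
$(2j+h)!\,(iC)^{2j}t_\perp^h$. Let $U_j(c)$ be obtained from $F_j$ by the
replacement
\[
t_\perp^h\,t_z^k\ \longmapsto\
\frac{\sqrt{(2j)!}}{(2j+h)!}\,z_+^{2j+h}z_-^h\,\frac{z_z^{2k}}{(2k-1)!!}.
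\]
These functions are orthogonal, with squared norms
$\kappa_k/\binom{2j+h}{h}$. They have $n=2(j+h+k)$ and contain only even
$\ell\ge2j$, so $J\le h+k$. Equation (\ref{eq:cyl}) is satisfied by
\[
u=u^{(0)}+\frac1{\sqrt3\,s}\sum_{j\ge1}\frac{(-1)^j}{\sqrt{(2j)!}}
\Big(\frac s{1-s}\Big)^{2j}{\rm Re}\big[\xi_-^{2j}U_j(c)\big].
\]
The series converges in mean square with weight $w_s^2/w$, as the sums
below show. This justifies taking its mean term by term.

Under the weight $w_s^2/w$, each $\xi_i$ is Gaussian with variance
$(1-s)/2s$. Different $j$ decouple on averaging over the azimuth of $\xi$.
Hence
\begin{equation}
K_{X,Z}=[4s(1-s)]^{-3/2}\Big\{\|u^{(0)}\|^2_{X,Z}
+\frac1{6s^2}\sum_{j\ge1}\Big[\frac s{2(1-s)}\Big]^{2j}\|U_j\|^2_{X,Z}\Big\}.
\label{eq:Kcyl}
\end{equation}
We take $s=3/8$. The prefactor is then below $1.1017$, and the coefficient
of $\|U_j\|^2$ is $\frac{32}{27}(0.09)^j$.

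Write $F_j=R_z^{1/2}[\,j-st_z+(2j+1-st_z)st_\perp+(j+1)s^2t_\perp^2]$. The
ordinary norm $\|U_j\|^2$ is a power series in $s^2$ with nonnegative
coefficients and leading term $j^2$. The values of $P_0,P_1,P_2$ at $s=1$
give the sum of its coefficients,
\[
S_j=\frac\pi2\Big[j^2+j+\frac74+\frac{j+11/4}{2j+1}\Big]\le\frac\pi2(j^2+j+3).
\]

For $j=1$ we have $\|U_1\|^2=1+\frac72s^2+\frac{15}8s^4+\cdots$, and the
remaining coefficients add up to less than $1.48$. Setting
$t_\perp=t_z=t$ selects the $\ell=2$ part, so that
$\sum g_Jt^J=(1+st)^{5/2}$. The $(4,4)$ part therefore has squared norm
$\frac{12}7s^2$. For $J\ge3$, $g_J$ lies between $0$ and $f_J$. By
Eq.~(\ref{eq:Wcrude}), the primed terms with $n\ge6$ total at most
$6\cdot\frac{15}8s^4+9.6\cdot1.48\,s^6$ for $X$, and $\frac{16}{21}$ of
this for $Z$. Equation (\ref{eq:norms}) then gives the last two columns of
Table~\ref{tab:terms}.

For $j\ge2$ we use Eqs.~(\ref{eq:W}) and (\ref{eq:Wcrude}). The product
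$(j+k)\kappa_ks^{2k}$ decreases with $k$, so
\[
\|U_2\|_X^2\le4W^X_{44}+\tfrac92s^2(S_2-4)<10.42,\qquad
\|U_2\|_Z^2\le4W^Z_{44}+\tfrac{24}7s^2(S_2-4)<9.00 .
\]
For $j\ge3$ we likewise have $\|U_j\|_X^2\le\frac34jS_j$ and
$\|U_j\|_Z^2\le\frac47jS_j$.

Listing the contributions of $j=0$, $1$, $2$ and $j\ge3$ in turn, the
braces in Eq.~(\ref{eq:Kcyl}) are at most
\[
1.0933+0.1920+0.1001+0.056<1.442\quad(X),\qquad
1.1266+0.1803+0.0864+0.043<1.437\quad(Z).
\]
Both constants are therefore below $1.59$, which completes the proof of
Eq.~(\ref{eq:coer}).

\begin{thebibliography}{99}
\bibitem{Mon93} C. R. Monroe, E. A. Cornell, C. A. Sackett, C. J. Myatt,
and C. E. Wieman, Phys. Rev. Lett. \textbf{70}, 414 (1993).
\bibitem{Wu96} H. Wu and C. J. Foot, J. Phys. B \textbf{29}, L321 (1996).
\bibitem{Kav00} G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev.
Lett. \textbf{81}, 4036 (1998); Phys. Rev. A \textbf{61}, 053603 (2000).
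\bibitem{Gol04} J. Goldwin \emph{et al.}, Phys. Rev. A \textbf{70},
021601(R) (2004).
\bibitem{Gol05} J. Goldwin, S. Inouye, M. L. Olsen, and D. S. Jin, Phys.
Rev. A \textbf{71}, 043408 (2005); arXiv:cond-mat/0501095.
\bibitem{And06} M. Anderlini and D. Gu\'ery-Odelin, Phys. Rev. A
\textbf{73}, 032706 (2006).
\bibitem{Wan21} R. R. W. Wang and J. L. Bohn, Phys. Rev. A \textbf{103},
063320 (2021); arXiv:2510.17020.
\bibitem{Pat22} A. Patscheider \emph{et al.}, Phys. Rev. A \textbf{105},
063307 (2022).
\bibitem{Jen69} H. H. Jensen, H. Smith, and J. W. Wilkins, Phys. Rev.
\textbf{185}, 323 (1969).
\bibitem{He26} L.-B. He, J. Ji, and W.-W. Li, arXiv:2607.20025.
\bibitem{CC70} S. Chapman and T. G. Cowling, \emph{The Mathematical Theory
of Non-Uniform Gases}, 3rd ed. (Cambridge University Press, 1970).
\bibitem{New95} N. R. Newbury, C. J. Myatt, and C. E. Wieman, Phys. Rev. A
\textbf{51}, R2680 (1995).
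\bibitem{Bar61} V. Bargmann, Commun. Pure Appl. Math. \textbf{14}, 187
(1961).
\bibitem{Kar26} I. Karlin, arXiv:2609.09548.
\end{thebibliography}
\end{document}
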